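\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A Short Proof of Stability with Yudovich Density]{A Short Proof of Wasserstein Stability for the Vlasov--Poisson System with Yudovich Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q83, 35B35, 82D10}
\keywords{Vlasov--Poisson, Wasserstein distances, Yudovich spaces, Schur test}

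\begin{abstract}
We give a short proof of the $p$-Wasserstein stability estimate, $1\le p<+\infty$, for the Vlasov--Poisson system with macroscopic densities in a Yudovich space, due to Junn\'e and Rege (Theorem 1.9 in arXiv:2503.07122). First, we bound the difference of the two forces along a coupling by Schur's test. Second, we compare the distance between the two flows directly with the claimed bound. The argument is the same for all $p$. It uses no transport map, no Calder\'on--Zygmund theory and no implicitly defined distance. Two assumptions of the original theorem turn out to be unnecessary, and a third is weakened.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov--Poisson system}
Let $d\ge1$ and let $\X$ be $\R^d$ or $\Td=\R^d/\mathbb{Z}^d$. On the torus, $\abs{x}$ stands for the distance from $x$ to $0$. The Vlasov--Poisson system for a distribution of particles $f(t,x,v)$ on $\X\times\R^d$ reads
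\begin{equation}\label{VP}\tag{VP}
\partial_t f+v\cdot\nabla_x f-\nabla U_f\cdot\nabla_v f=0,\qquad
\sigma\Delta U_f=\rho_f-1_{\X=\Td},\qquad \rho_f=\int_{\R^d}f\,dv,
\end{equation}
with $\sigma=1$ for attraction and $\sigma=-1$ for repulsion. As usual, $\nabla U_f=K*\rho_f$, where $K=\sigma\nabla G$ and $G$ is the Green function, $\Delta G=\delta_0-1_{\X=\Td}$. All we need to know about $K$ is that it is $C^1$ away from the origin, with
\begin{equation}\label{eq:K}
\abs{K(x)}\le C\abs{x}^{1-d},\qquad \abs{\nabla K(x)}\le C\abs{x}^{-d}.
\end{equation}
On $\R^d$ this holds because $K$ is a multiple of $x/\abs{x}^d$. On $\Td$, the function $G$ is smooth away from $0$, and near $0$ it differs from the Euclidean one by a smooth function.

We fix two \emph{Lagrangian weak solutions} $f_1,f_2$ on $[0,T]$ whose initial data are probability measures. Thus $f_i(t)=(X_i(t),V_i(t))_\#f_i(0)$, where the flow is absolutely continuous in time and solves
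\begin{equation}\label{CH}\tag{CH}
\dot X_i=V_i,\qquad \dot V_i=-\nabla U_{f_i}(t;X_i),\qquad (X_i,V_i)(0;x,v)=(x,v).
\end{equation}

\begin{definition}
For $1\le p<+\infty$, the Wasserstein distance $W_p$ between probability measures $\mu,\nu$ on $\X\times\R^d$ is given by
\[
W_p^p(\mu,\nu):=\min_{\pi}\int_{(\X\times\R^d)^2}\abs{x-y}^p+\abs{v-w}^p\,d\pi(x,v,y,w),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. (The minimum is attained; see \cite[Theorem 4.1]{Vil}.)
\end{definition}

For bounded macroscopic densities, uniqueness and $W_2$ stability go back to Loeper \cite{Loe}, who estimated the difference of the force fields in $L^2$ by optimal transport. Iacobelli \cite{Iac} sharpened the stability estimate with her kinetic Wasserstein distance, in which positions carry a weight that depends on the distance itself. Iacobelli and Junn\'e \cite{IJ} extended both results to $1<p<+\infty$.

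Unbounded densities were first treated for $p=1$, by direct estimates on $K$ and the second-order structure of \eqref{CH}. Miot \cite{Mio} proved uniqueness when $\norm{\rho_f}_{L^r}$ grows at most linearly in $r$. Holding and Miot \cite{HM} obtained $W_1$ stability in exponential Orlicz spaces, and Crippa, Inversi, Saffirio and Stefani \cite{CISS} did so in uniformly localized Yudovich spaces.

Junn\'e and Rege \cite{JR} then proved $W_p$ stability for Yudovich densities and all $1\le p<+\infty$. For $p>1$, their estimate on the fields combines the Gangbo--McCann map, $L^r$ bounds along displacement interpolation, dual Sobolev norms, the Calder\'on--Zygmund inequality or the Helmholtz--Weyl decomposition, and two interpolations. They treat $p=1$ separately, take the modulus of continuity of the field from \cite{CISS}, and conclude by differentiating an implicitly defined kinetic distance. The purpose of this note is to prove their theorem without these tools.

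\subsection{Yudovich spaces and assumptions}
The following spaces originate in \cite{Yud}.

\begin{definition}
A \emph{growth function} is a nondecreasing map $\Theta:[0,+\infty)\to(0,+\infty)$, normalized as in \cite{JR} by $\Theta(1)=1$. The space $Y^\Theta(\X)$ is defined by the norm
\[
\norm{h}_{Y^\Theta}:=\sup_{1\le r<+\infty}\norm{h}_{L^r(\X)}/\Theta(r).
\]
The associated modulus of continuity is given by $\varphi_\Theta(0):=0$ and, for $s>0$,
\begin{equation}\label{eq:phi}
\varphi_\Theta(s):=e^{-r}\,r\,\Theta(r)\qquad\text{with}\quad r=\max\{d+1,\log(1/s)\}.
\end{equation}
\end{definition}

This is the modulus used in \cite{CISS,JR}: it equals $s\abs{\log s}\Theta(\abs{\log s})$ up to $s=e^{-d-1}$ and is constant afterwards. We make three assumptions.

\begin{assumption}\label{ass:M}
The function $M(t):=1+\norm{\rho_{f_1}(t)}_{Y^\Theta}+\norm{\rho_{f_2}(t)}_{Y^\Theta}$ belongs to $L^1([0,T])$.
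\end{assumption}

\begin{assumption}\label{ass:cont}
The function $\varphi_\Theta$ is continuous on $[0,+\infty)$. In particular, $b_\Theta:=\max\{1,\sup\varphi_\Theta\}$ is finite.
\end{assumption}

\begin{assumption}\label{ass:Osgood}
For some (equivalently, any) $c\in(0,1]$, fixed from now on,
\[
\Psi(s):=\int_s^{c}\frac{dq}{\sqrt{q\,\varphi_\Theta(q)}}\longrightarrow+\infty\qquad\text{as }s\to0^+.
\]
\end{assumption}

Then $\Psi:(0,c]\to[0,+\infty)$ is a decreasing $C^1$ diffeomorphism, and we set $\Psi(0):=+\infty$ and $\Psi^{-1}(+\infty):=0$. Let also $c_*:=\min\{c,e^{-d-1}\}$ and
\[
\Phi(s):=\frac{s}{\big(\abs{\log s}\,\Theta(\abs{\log s})\big)^{p/2}},\qquad \Phi(0):=0,\qquad c_\Theta:=\Phi(c_*).
\]
The map $\Phi$ is an increasing homeomorphism from $[0,c_*]$ onto $[0,c_\Theta]$.

\subsection{Stability estimates}
We prove the following form of \cite[Theorem 1.9]{JR}.

\begin{theorem}\label{thm:main}
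Let $1\le p<+\infty$, and let $f_1,f_2$ be Lagrangian weak solutions to \eqref{VP} such that Assumptions \ref{ass:M}--\ref{ass:Osgood} hold. There is a constant $C_*$, depending only on $\Theta$ and $\X$, such that $J:=C_*\,p\,M\in L^1([0,T])$ has the following property. If $t\in[0,T]$, $W_p^p(f_1(0),f_2(0))\le c_\Theta$ and
\begin{equation}\label{eq:hyp}
\Psi\Big(\Phi^{-1}\big[W_p^p(f_1(0),f_2(0))\big]\Big)\ge\int_0^tJ(s)\,ds,
\end{equation}
then
\begin{equation}\label{eq:main}
W_p^p(f_1(t),f_2(t))\le\Psi^{-1}\bigg(\Psi\Big(\Phi^{-1}\big[W_p^p(f_1(0),f_2(0))\big]\Big)-\int_0^tJ(s)\,ds\bigg).
\end{equation}
\end{theorem}

To recover the statement of \cite{JR}, take for $c$ their constant $c_{p,\Theta;d}<1/e$, so that $\Psi$ and $\Phi$ are their $\Psi_{p,\Theta;d}$ and $\Phi_{p,\Theta}$. The hypotheses compare as follows.
\begin{itemize}
\item Assumptions \ref{ass:cont} and \ref{ass:Osgood} are their Assumptions 1.5 and 1.7.
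\item Their Assumption 1.4 asks that $A\in L^1([0,T])$, where $A=\max_i\norm{\rho_{f_i}}_{Y^\Theta}$ if $p=1$, and $A=\max_i\norm{\rho_{f_i}}_{Y^\Theta}^{2-1/p}\norm{\rho_{f_2}}_{Y^\Theta}^{1/p}$ if $p>1$. The function $J$ constructed in their proof has the form $p(1+CA)$. Since $\norm{\rho_{f_i}}_{Y^\Theta}\ge1$, we have $M\le3A$. Hence Assumption \ref{ass:M} follows from theirs, and our $J$ is linear in the densities for every $p$.
\item Their Assumptions 1.6 (concavity) and 1.8 (a doubling-type bound on $\Theta$) are not needed.
\end{itemize}

The proof consists of a force estimate (Section \ref{sec:force}) and a comparison argument (Section \ref{sec:stab}), and both have antecedents. The force estimate combines two known ideas. One is the H\"older bound with a free exponent, which Miot \cite[Lemma 2.2]{Mio} used for $p=1$. The other is the symmetric use of H\"older's inequality over two copies of the coupling, that is, Schur's test. Carrillo, Choi and Salem \cite[Proposition 3.1]{CCS} applied it to bounded densities on $\R^d$ for all $p\ge1$, and theirs is the closest earlier estimate that we know. As for the comparison, the weight $\sqrt{\log N}$ on positions appears in the mean-field limit of Lazarovici and Pickl \cite{LP}, solution-dependent weights are due to Iacobelli \cite{Iac}, and the form $\sqrt{r\Theta(r)}$ is that of \cite{JR}. The simplification here is to evaluate both the weight and the H\"older exponent on the right-hand side of \eqref{eq:main}, which is known in advance, instead of on the unknown distance.

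\section{An \texorpdfstring{$L^p$}{Lp}-estimate via Schur's test}\label{sec:force}

In this section $C$ denotes constants that depend only on $\X$. We fix
\[
d+1\le r<+\infty,\qquad \theta:=\frac{d+1}{r}\in(0,1],
\]
and any quantity raised to the power $0$ is read as $1$.

\begin{proposition}\label{prop:force}
Let $(\Omega,\pi)$ be a probability space, and let $X_1,X_2:\Omega\to\X$ have laws $\rho_1,\rho_2\in L^r(\X)$. Then, for $1\le p<+\infty$,
\[
\norm{(K*\rho_1)(X_1)-(K*\rho_2)(X_2)}_{L^p(\pi)}\le C_0\,r\big(1+\norm{\rho_1}_{L^r}+\norm{\rho_2}_{L^r}\big)\norm{X_1-X_2}_{L^p(\pi)}^{1-\theta},
\]
where $C_0$ depends only on $\X$.
\end{proposition}

We need two elementary bounds.

\begin{lemma}\label{lem:kernel}
For $x,y\in\X\setminus\{0\}$ and every probability density $\rho$ on $\X$,
\begin{gather}
\abs{K(x)-K(y)}\le C\abs{x-y}^{1-\theta}\big(\abs{x}^{\theta-d}+\abs{y}^{\theta-d}\big),\label{eq:pointwise}\\
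\sup_{x\in\X}\int_\X\abs{x-q}^{\theta-d}\rho(q)\,dq\le1+Cr\norm{\rho}_{L^r}.\label{eq:potential}
\end{gather}
\end{lemma}

\begin{proof}
Let $m:=\min\{\abs{x},\abs{y}\}$ and $h:=\abs{x-y}$. If $h\ge m/2$, we use the first bound in \eqref{eq:K} at $x$ and at $y$. If $h<m/2$, a shortest segment from $x$ to $y$ stays at distance at least $m/2$ from $0$, and we integrate the second bound along it. In both cases,
\[
\abs{K(x)-K(y)}\le Cm^{1-d}\min\{1,h/m\}\le Cm^{1-d}(h/m)^{1-\theta},
\]
which gives \eqref{eq:pointwise}.

In \eqref{eq:potential}, the region $\abs{x-q}\ge1$ contributes at most $1$. On the remaining region we apply H\"older's inequality with $r'=r/(r-1)$. Since $d+(\theta-d)r'=1/(r-1)$,
\[
\bigg(\int_{\abs{q}<1}\abs{q}^{(\theta-d)r'}dq\bigg)^{1/r'}\le\big(\abs{\mathbb{S}^{d-1}}\,(r-1)\big)^{1/r'}\le Cr.\qedhere
\]
\end{proof}

By \eqref{eq:K} and \eqref{eq:potential} with $\theta=1$, the integral $K*\rho$ converges absolutely at every point when $\rho\in L^{d+1}$, and
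\begin{equation}\label{eq:sup}
\sup_\X\abs{K*\rho}\le C\big(1+\norm{\rho}_{L^{d+1}}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:force}]
For $a,b\in\Omega$, set
\[
g(a):=\abs{X_1(a)-X_2(a)}^{1-\theta},\qquad k(a,b):=\sum_{i=1}^2\abs{X_i(a)-X_i(b)}^{\theta-d}.
\]
The kernel $k$ is symmetric, and \eqref{eq:potential} gives
\begin{equation}\label{eq:L}
\sup_{a}\int_\Omega k(a,b)\,d\pi(b)\le L:=2+Cr\big(\norm{\rho_1}_{L^r}+\norm{\rho_2}_{L^r}\big).
\end{equation}
The function to be estimated is
\[
H(a):=\int_\Omega\Big[K\big(X_1(a)-X_1(b)\big)-K\big(X_2(a)-X_2(b)\big)\Big]\,d\pi(b).
\]
Both arguments of $K$ are nonzero for $\pi$-a.e.\ $b$. Hence \eqref{eq:pointwise}, the triangle inequality and the subadditivity of $h\mapsto h^{1-\theta}$ yield
\[
\abs{H(a)}\le C\int_\Omega\big(g(a)+g(b)\big)\,k(a,b)\,d\pi(b).
\]
By H\"older's inequality for the measure $k(a,b)\,d\pi(b)$, whose mass is at most $L$,
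\[
\abs{H(a)}^p\le C^p(2L)^{p-1}\int_\Omega\big(g(a)^p+g(b)^p\big)\,k(a,b)\,d\pi(b).
\]
We integrate in $a$. The two terms contribute equally because $k$ is symmetric, so \eqref{eq:L} gives $\norm{H}_{L^p(\pi)}\le2CL\norm{g}_{L^p(\pi)}$. Finally, $\norm{g}_{L^p(\pi)}\le\norm{X_1-X_2}_{L^p(\pi)}^{1-\theta}$ by Jensen's inequality.
\end{proof}

\section{Stability estimates in \texorpdfstring{$p$}{p}-Wasserstein distances}\label{sec:stab}

\subsection{The distance between the flows}
Let $\pi_0$ be an optimal coupling of $f_1(0)$ and $f_2(0)$; its cost is finite under the hypotheses of Theorem \ref{thm:main}. We regard $(X_1,V_1)(s;x,v)$ and $(X_2,V_2)(s;y,w)$ as functions on the probability space $((\X\times\R^d)^2,\pi_0)$, and write $\norm{\cdot}_p$ for the norm of $L^p(\pi_0)$. Define the functions of time
\begin{gather*}
\xi:=\norm{X_1-X_2}_p,\qquad \eta:=\big(\norm{X_1-X_2}_p^p+\norm{V_1-V_2}_p^p\big)^{1/p},\\
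F:=\norm{\nabla U_{f_1}(X_1)-\nabla U_{f_2}(X_2)}_p.
\end{gather*}
Since $(X_i,V_i)(s)$ has law $f_i(s)$, we have $W_p(f_1(s),f_2(s))\le\eta(s)$, with equality at $s=0$.

By \eqref{eq:sup} and Assumption \ref{ass:M}, $F$ is integrable on $[0,T]$. It then follows from \eqref{CH} and Minkowski's inequality that $\norm{V_1-V_2}_p$ is bounded, hence so are $\xi$ and $\eta$, and that for $s'\le s$,
\begin{equation}\label{eq:flow}
\abs{\xi(s)-\xi(s')}\le\int_{s'}^s\eta,\qquad \abs{\eta(s)-\eta(s')}\le\int_{s'}^s(\eta+F).
\end{equation}
In particular, $\eta$ is continuous. Moreover, at every time at which $M$ is finite, Proposition \ref{prop:force} gives
\begin{equation}\label{eq:F}
F\le C_0\,M\,r\,\Theta(r)\,\xi^{1-(d+1)/r}\qquad\text{for all }r\ge d+1.
\end{equation}
The rest of the proof uses only these scalar inequalities.

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
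Set $C_1:=C_0\,b_\Theta\,e^{2(d+1)}$ and $C_*:=e^{(d+1)/2}(1+C_1)$. Let $S_0\in(0,c_*]$ be any number such that
\begin{equation}\label{eq:S0}
W_p^p(f_1(0),f_2(0))\le\Phi(S_0)\qquad\text{and}\qquad\Psi(S_0)\ge\int_0^tJ.
\end{equation}
On $[0,t]$, define
\begin{gather*}
S(s):=\Psi^{-1}\Big(\Psi(S_0)-\int_0^sJ\Big),\\
u:=S^{1/p},\qquad r:=\max\{d+1,\log(1/S)\},\qquad \lambda:=\sqrt{r\,\Theta(r)}.
\end{gather*}
The function $S$ is absolutely continuous and nondecreasing, with values in $[S_0,1]$. Consequently, $\lambda$ is nonincreasing, and $\lambda>1$. By \eqref{eq:phi}, we have $\varphi_\Theta(S)=e^{-r}\lambda^2$, where $e^{-d-1}S\le e^{-r}\le S$. Thus $\dot S=J\sqrt{S\varphi_\Theta(S)}\ge e^{-(d+1)/2}J\lambda S$ almost everywhere. Together with \eqref{eq:S0}, this gives
\begin{equation}\label{eq:u}
\dot u\ge(1+C_1)M\lambda u,\qquad \lambda(0)\,\eta(0)\le u(0).
\end{equation}
Furthermore, $\lambda\le\lambda^2\le b_\Theta e^{r}$ and $u\ge S\ge e^{-r}$, so that
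\begin{equation}\label{eq:loss}
(\lambda/u)^{(d+1)/r}\le b_\Theta\,e^{2(d+1)}.
\end{equation}

We claim that $\eta<u$ on $[0,t]$. This holds at time $0$ by \eqref{eq:u}. If the claim fails, let $\tau\in(0,t]$ be the first time at which $\eta(\tau)=u(\tau)$. For $s\le\tau$, the monotonicity of $\lambda$, \eqref{eq:flow} and \eqref{eq:u} give
\[
\lambda(s)\,\xi(s)\le\lambda(0)\,\xi(0)+\int_0^s\lambda u\le u(0)+\int_0^s\dot u=u(s).
\]
We insert $\xi\le u/\lambda$ into \eqref{eq:F} with $r=r(s)$. By \eqref{eq:loss},
\[
F\le C_0M\lambda^2(u/\lambda)^{1-(d+1)/r}\le C_1M\lambda u\qquad\text{a.e.\ on }[0,\tau].
\]
Using \eqref{eq:flow} and \eqref{eq:u} once more, we obtain
\begin{equation}\label{eq:last}
\eta(\tau)\le\eta(0)+\int_0^\tau(u+C_1M\lambda u)<u(0)+\int_0^\tau\dot u=u(\tau).
\end{equation}
This contradiction proves the claim, and hence $W_p^p(f_1(t),f_2(t))\le S(t)$.

If the initial distance is positive, then $S_0=\Phi^{-1}[W_p^p(f_1(0),f_2(0))]$ satisfies \eqref{eq:S0} by \eqref{eq:hyp}, and $S(t)$ is the right-hand side of \eqref{eq:main}. If the initial distance is zero, Assumption \ref{ass:Osgood} shows that every small $S_0>0$ satisfies \eqref{eq:S0} and that $S(t)\to0$ as $S_0\to0$. This is again \eqref{eq:main}.
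\end{proof}

\begin{remark}
The proof of \eqref{eq:potential} involves the $L^r$ norm of $\rho$ only on a ball of radius $1$. Theorem \ref{thm:main} therefore remains true when $M$ is defined with the uniformly localized norms $\sup_{r\ge1}\sup_x\norm{\rho}_{L^r(B_1(x))}/\Theta(r)$ of \cite{CISS}.
\end{remark}

\section{Beyond the Vlasov--Poisson system}

The magnetized system, studied by Rege \cite{Reg} and in \cite[Section 4]{JR}, can be handled in the same way. Let $d\in\{2,3\}$, and add the force $V_i\wedge B(t;X_i)$ to \eqref{CH}. Besides Assumptions \ref{ass:M}--\ref{ass:Osgood}, suppose that
\[
\abs{B}\le C_B,\qquad \abs{B(t;x)-B(t;y)}\le C_B\,h\big(1+\log(1/h)\big)\quad\text{for }h=\abs{x-y}\in(0,1],
\]
and that the velocity moments of $f_2(0)$ satisfy $\norm{V_2(0)}_{pr}\le N\Theta(r)$ for all $r\ge1$.

Let $r\ge d+1$ and $\theta=(d+1)/r$. Since $1+\log(1/h)\le h^{-\theta}/\theta$ for $h\le1$, and $B$ is bounded, we have $\abs{B(t;x)-B(t;y)}\le C_B\,r\abs{x-y}^{1-\theta}$ for all $x,y$. H\"older's inequality then gives
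\[
\norm{V_1\wedge B(X_1)-V_2\wedge B(X_2)}_p\le C_B\,\eta+C_B\,r\,\norm{V_2}_{p/\theta}\,\xi^{1-\theta}.
\]
The magnetic force does no work, a fact also exploited for stability in \cite{BGIJ}. So \eqref{eq:sup} yields $\abs{V_i(s)}\le\abs{V_i(0)}+C\int_0^TM$, with $C$ depending on $\Theta$ and $\X$. Hence $\eta$ is again bounded and, since $p/\theta\le pr$,
\[
\norm{V_2}_{p/\theta}\le\Big(N+C\int_0^TM\Big)\Theta(r).
\]
The difference of the total forces thus satisfies \eqref{eq:F}, with an additional term $C_B\eta$ and with $M$ replaced by a constant multiple of $\widetilde M:=M+N+\int_0^TM$. The additional term adds $C_Bu$ to the first integrand in \eqref{eq:last}, and is absorbed by increasing $C_*$. Therefore Theorem \ref{thm:main} holds for the magnetized system with $J=Cp\widetilde M$, where $C$ depends only on $\Theta$, $\X$ and $C_B$.

\begin{thebibliography}{99}

\bibitem{BGIJ} I.~Ben Porat, A.~Gagnebin, M.~Iacobelli and J.~Junn\'e, \emph{Propagation of velocity moments for the magnetized Vlasov--Poisson system with space-time dependent magnetic fields}, arXiv:2510.22753.

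\bibitem{CCS} J.~A.~Carrillo, Y.-P.~Choi and S.~Salem, \emph{Propagation of chaos for the Vlasov--Poisson--Fokker--Planck equation with a polynomial cut-off}, Commun. Contemp. Math. \textbf{21} (2019), 1850039; arXiv:1802.01929.

\bibitem{CISS} G.~Crippa, M.~Inversi, C.~Saffirio and G.~Stefani, \emph{Existence and stability of weak solutions of the Vlasov--Poisson system in localised Yudovich spaces}, Nonlinearity \textbf{37} (2024), 095015.

\bibitem{HM} T.~Holding and E.~Miot, \emph{Uniqueness and stability for the Vlasov--Poisson system with spatial density in Orlicz spaces}, Contemp. Math. \textbf{710} (2018), 145--162.

\bibitem{Iac} M.~Iacobelli, \emph{A new perspective on Wasserstein distances for kinetic problems}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 27--50.

\bibitem{IJ} M.~Iacobelli and J.~Junn\'e, \emph{Stability estimates for the Vlasov--Poisson system in $p$-kinetic Wasserstein distances}, Bull. Lond. Math. Soc. \textbf{56} (2024), 2250--2267.

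\bibitem{JR} J.~Junn\'e and A.~Rege, \emph{Stability estimates in kinetic Wasserstein distances for the Vlasov--Poisson system with Yudovich density}, arXiv:2503.07122.

\bibitem{LP} D.~Lazarovici and P.~Pickl, \emph{A mean field limit for the Vlasov--Poisson system}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 1201--1231.

\bibitem{Loe} G.~Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl. \textbf{86} (2006), 68--79.

\bibitem{Mio} E.~Miot, \emph{A uniqueness criterion for unbounded solutions to the Vlasov--Poisson system}, Comm. Math. Phys. \textbf{346} (2016), 469--482; arXiv:1409.6988.

\bibitem{Reg} A.~Rege, \emph{Stability estimates for magnetized Vlasov equations}, arXiv:2402.13377.

\bibitem{Vil} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

\bibitem{Yud} V.~I.~Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. \textbf{2} (1995), 27--38.

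\end{thebibliography}

\end{document}
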